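\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RTE}{\mathrm{RTE}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lag}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Recurrence time entropy and Lyapunov exponents: a rigorous approach in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence time entropy (RTE) is known from simulations to be correlated with the largest Lyapunov exponent $\lambda_{\max}$. We replace this correlation by an asymptotic identity. For almost every chaotic orbit of a smooth area-preserving map of the torus, the entropy of the first returns at threshold $\epsilon$ and embedding dimension $m$ is $2\ln(1/\epsilon)+m\lambda_{\max}$ to leading order. This holds for finite time series, with an optimal exponent for their length, and however strong the stickiness is. In higher dimensions, the coefficient of $\ln(1/\epsilon)$ is at least the number of nonzero exponents, and that of $m$ is the Kolmogorov-Sinai entropy. On smooth invariant tori of any dimension, where Slater's theorem fails, we prove that the RTE is bounded uniformly in the threshold, the frequency and the length of the series.
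\end{abstract}
\keywords{recurrence plots, recurrence time entropy, Lyapunov exponents, stickiness, Slater's theorem}
\maketitle

\begin{quotation}
A rotation of the circle comes back to an interval after at most three different times. This fact, Slater's theorem, is the reason why the entropy of the recurrence times is used to tell regular from chaotic motion. It says nothing about chaotic orbits, and it is false for motion with two or more frequencies. In this paper we fill both gaps. On a torus of any dimension the recurrence times have bounded entropy, even when their number is unbounded. On a typical chaotic orbit their entropy diverges as the threshold decreases, and it grows with the embedding dimension at a rate equal to the sum of the positive Lyapunov exponents. The proofs use no decay of correlations, so they apply to mixed phase spaces with sticky regions.
\end{quotation}

\section{Introduction}
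\label{sec:intro}

In quasi-integrable Hamiltonian systems, Kolmogorov-Arnold-Moser (KAM) tori coexist with chaotic orbits, and the latter can imitate the former for very long times \cite{meiss}. This effect, stickiness, has motivated chaos indicators based on recurrence plots (RPs) \cite{eckmann,marwan}. Zou \textit{et al.} \cite{zou} counted the different return times of an orbit, of which there are at most three on an invariant circle by Slater's theorem \cite{slater}. Sales \textit{et al.} \cite{sales} used their Shannon entropy, the recurrence time entropy (RTE), which goes back to Little \textit{et al.} \cite{little}. For the standard map they found correlation coefficients from $0.89$ to $0.95$ between the RTE and the largest Lyapunov exponent, and they asked whether the method extends to higher dimensions. More recently, it was applied to Hamiltonian flows, including one with a four-dimensional section \cite{sales26}. Earlier, Baptista \textit{et al.} \cite{baptista} had proposed estimates of the Kolmogorov-Sinai entropy from recurrence times.

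The evidence that the RTE detects chaos is numerical, and its usual justification breaks down in higher dimensions. Haynes and Marklof \cite{hm} proved that, for almost every translation of a torus of dimension $d\geq2$, the number of return times to a shrinking convex set is unbounded. They obtained a bound for badly approximable frequencies, which have measure zero.

For chaotic motion, the rigorous theory mainly describes the \emph{size} of the return times. It relates this size to the entropy \cite{ow,dw,varandas} and, under uniform hyperbolicity or rapid mixing, to the dimension \cite{bs,saussol}. Exponential limit laws are known for systems modeled by suitable Young towers \cite{cc,ps}. These results do not determine the RTE, which depends on how many different values are likely. Return times can be long and take few values, and a law with few atoms can be close to the exponential one after rescaling.

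We determine the behavior of the RTE in both regimes. For quasiperiodic motion we prove an entropy version of Slater's theorem, valid for every dimension and frequency (Theorems \ref{th:slater} and \ref{th:torus}). For any $C^2$ volume-preserving diffeomorphism of a torus we prove almost sure upper and lower bounds for the entropy measured on a finite time series (Theorem \ref{th:main}). They agree when no exponent vanishes, and they give the largest Lyapunov exponent exactly in two dimensions.

Section \ref{sec:maps} describes the maps, and Section \ref{sec:rp} defines the entropies. In Section \ref{sec:rte} we state and prove the results, using two propositions established in the Appendices. Section \ref{sec:conclusion} discusses what follows and what remains open.

\section{The standard map and other conservative maps}
\label{sec:maps}

Let $f$ be a $C^2$ volume-preserving diffeomorphism of $\T^D=\mathbb{R}^D/\mathbb{Z}^D$. We write $\|\cdot\|$ for the maximum norm and for the distance it induces on a torus. The basic example is the standard map,
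\begin{equation}
\label{eq:std}
\begin{aligned}
\phi'&=\phi+I' \mod 1,\\
I'&=I-\tfrac{k}{2\pi}\sin(2\pi\phi) \mod 1,
\end{aligned}
\end{equation}
and coupled standard maps give examples with $D\geq4$. We fix $M\geq2$ such that $f^{\pm1}$ and $Df^{\pm1}$ are $M$-Lipschitz.

For almost every $x$, let $\kappa=\kappa(x)$ be the number of nonzero Lyapunov exponents and $h=h(x)$ the sum of the positive ones, both with multiplicity. By Pesin's formula \cite{pesin} and Ruelle's inequality \cite{ruelle}, $h$ is the Kolmogorov-Sinai entropy of the ergodic component of $x$. We call $x$ chaotic if $h>0$. Since the exponents add up to zero, this is equivalent to $\kappa>0$ and to $\kappa\geq2$. For $D=2$, a chaotic point has $\kappa=2$ and $h=\lambda_{\max}$.

We assume neither ergodicity nor mixing, and nothing about trapping times. Recent preprints show that the chaotic points of \eqref{eq:std} have positive area for large $k$ \cite{openai,slijepcevic}; our proofs do not use this.

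\section{Recurrence plots}
\label{sec:rp}

Let $x_i=f^i(x)$. For an embedding dimension $m\geq1$, put
\[
d_m(y,z)=\max_{0\leq j<m}\|f^jy-f^jz\|.
\]
The RP is the matrix with $R_{ij}=1$ if $d_m(x_i,x_j)\leq\epsilon$ and $R_{ij}=0$ otherwise, where $1\leq i,j\leq N$. Sales \textit{et al.} \cite{sales} take $m=1$. We denote by $n_i=\sum_jR_{ij}$ the number of recurrences in column $i$, and by $\bar n$ the mean of the $n_i$.

A \emph{gap} is a pair of successive recurrences, in rows $j$ and $j+t$, of one column. Its recurrence time is $t$, and it encloses a white vertical line of length $t-1$. Lines cut by the border of the RP are thus not counted. We consider two entropies of the form $-\sum_tp(t)\ln p(t)$:
\begin{itemize}
\item $\RTE$, where $p$ is the normalized histogram of all gaps. This is the measure of Sales \textit{et al.}
\item $\RTE_1$, where $p$ is the normalized histogram of the gaps that start on the main diagonal. Their times are the first returns $t_i=\min\{t\geq1:R_{i,i+t}=1\}$, for those $i$ that have one. Apart from normalization and the treatment of immediate returns, this is the measure of Little \textit{et al.} \cite{little}.
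\end{itemize}
Both are set to zero if there are no gaps.

We keep the value $t=1$, which Sales \textit{et al.} discard. If it has frequency $\vartheta$, the entropies $H$ with it and $H'$ without it satisfy $0\leq H-(1-\vartheta)H'\leq\ln2$. On a torus, $\vartheta=0$ once $\epsilon$ is below the smallest step of the orbit. For the chaotic orbits in Theorem \ref{th:main}, the proof of the lower bounds with $S=\{1\}$ gives $\vartheta\to0$. In both cases the convention is immaterial.

We use two elementary facts about a random positive integer $K$. First, the geometric law has the largest entropy for a given mean, so
\begin{equation}
\label{eq:up}
H(K)\leq1+\ln\mathbb{E}K.
\end{equation}
Second, let $s\geq1$. If every set of at most $s$ values has probability at most $\eta$, then
\begin{equation}
\label{eq:low}
H(K)\geq(1-\eta)\ln s,
\end{equation}
because at most $s$ values have probability $1/s$ or more.

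\section{Recurrence time entropy}
\label{sec:rte}

We begin with regular motion in Slater's setting, that of a single recurrence region. Here $|B|$ denotes the volume of $B$, and $B+B-B=\{\theta+\theta'-\theta'':\theta,\theta',\theta''\in B\}$.

\begin{theorem}
\label{th:slater}
Let $\omega\in\T^d$, let $B\subset\T^d$ be open and nonempty, and let $\tau$ be the first return time to $B$ of a uniformly chosen point of $B$ under $\theta\mapsto\theta+\omega$. Then
\begin{equation}
H(\tau)\leq1+\ln\frac{|B+B-B|}{|B|}.
\end{equation}
In particular, $H(\tau)\leq1+d\ln3$ if $B$ is a centrally symmetric convex set inside a fundamental domain.

Linear growth in $d$ is necessary. If $d\geq3$ and $B$ is a cube of side $\beta\leq1/2$, then
\[
H(\tau)\geq(1-2/d)\left(d\ln\tfrac32-3\ln d\right)
\]
for a set of $\omega$ of measure at least $1-1/d$.
\end{theorem}

\begin{proof}
Every return time $t$ satisfies $t\omega\in B-B$. We label it by its rank,
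\[
K(t)=\#\{0\leq u<t:\ u\omega\in B-B\}.
\]
Different return times have different ranks, so $H(\tau)=H(K(\tau))$. The sets $B_u=\{\theta\in B:\tau(\theta)>u\}+u\omega$, $u\geq0$, are the levels of the Kac tower over $B$ and are pairwise disjoint. Those with $u\omega\in B-B$ lie in $B+B-B$. Hence
\[
|B|\,\mathbb{E}K(\tau)=\sum_{u\geq0:\ u\omega\in B-B}|B_u|\leq|B+B-B|,
\]
and \eqref{eq:up} gives the bound. For a symmetric convex set, $|B+B-B|\leq3^d|B|$.

For the cube, the law $p$ of $\tau$ satisfies
\[
p(t)\leq\frac{|B\cap(B-t\omega)|}{|B|}
=\prod_{l=1}^d\Big(1-\frac{\|t\omega_l\|}{\beta}\Big)_+ .
\]
The square of the right side has mean $(2\beta/3)^d$ over $\omega$. Put $T=d\beta^{-d}$. By Markov's inequality, $\sum_{t\leq T}p(t)^2\leq d^2(2/3)^d$ outside a set of $\omega$ of measure $1/d$. In that case the times $t\leq T$ with $p(t)>d^3(2/3)^d$ have total probability at most $1/d$. The disjointness of the $B_u$ gives $\mathbb{E}\tau\leq\beta^{-d}$, so the times $t>T$ also have probability at most $1/d$. All other times satisfy $-\ln p(t)\geq d\ln\frac32-3\ln d$.
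\end{proof}

An RP differs from this setting in two ways: the series is finite, and the recurrence region changes from column to column. To handle both, fix $\omega\in\T^d$, an integer $q\geq1$ and weights $a_l>0$, and let $|\theta|_a=\max_la_l\|\theta_l\|$. Put $\lag{t}=|t\omega|_a$ if $q$ divides $t$, and $\lag{t}=\infty$ otherwise. We call an RP \emph{quasiperiodic with distortion} $\Gamma\geq1$ if, for some $r>0$,
\begin{equation}
\label{eq:qp}
\lag{i-j}\leq r/\Gamma\ \Longrightarrow\ R_{ij}=1\ \Longrightarrow\ \lag{i-j}\leq r.
\end{equation}

An orbit on a smooth KAM torus has the form $x_i=\Phi(\theta_0+i\omega)$ with
\[
|\theta-\theta'|_a\leq\|\Phi(\theta)-\Phi(\theta')\|\leq\Gamma|\theta-\theta'|_a .
\]
It satisfies \eqref{eq:qp} with $q=1$ and $r=\epsilon$, for all $\epsilon$, $m$ and $N$. The same is true for a chain of $q$ tori if $\epsilon$ is less than half the distance between them. A sticky or noisy segment that stays within $\epsilon/4$ of such an orbit satisfies \eqref{eq:qp} with $r=3\epsilon/2$ and distortion $3\Gamma$.

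\begin{theorem}
\label{th:torus}
Every quasiperiodic RP with distortion $\Gamma$ satisfies
\begin{equation}
\RTE_1\leq d\ln\lceil2\Gamma\rceil,\qquad
\RTE\leq\ln(4e)+d\ln\lceil6\Gamma\rceil,
\end{equation}
whatever its size, threshold and frequency.
\end{theorem}

\begin{proof}
The first bound is a packing argument, of the kind used for nearest-neighbor distances by Biringer and Schmidt \cite{biringer}. Split $\{|\theta|_a\leq r\}$ into at most $\lceil2\Gamma\rceil^d$ boxes of diameter at most $r/\Gamma$. Suppose that $t_j<t_i$ and that $t_j\omega$ and $t_i\omega$ lie in one box. Then $R_{i,i+t_i-t_j}=1$, contrary to the definition of $t_i$. So there are at most $\lceil2\Gamma\rceil^d$ different first returns.

For the second bound, every gap time satisfies $\lag{t}\leq2r$ and is therefore determined by its rank
\[
K(t)=\#\{0\leq u<t:\ \lag{u}\leq2r\}.
\]
Fix a column $i$ with $n_i\geq2$, and let $U$ be the set of rows $l$ with $\lag{l-i}\leq3r$. A gap $(j,j+t)$ yields $K(t)$ rows $j+u$ of $U$, and different gaps yield different rows. The ranks of the $n_i-1$ gaps thus add up to at most $\#U$.

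Split the rows into two intervals of at most $\lceil N/2\rceil$ rows each, and split $\{|\theta|_a\leq3r\}$ into at most $\lceil6\Gamma\rceil^d$ boxes of diameter at most $r/\Gamma$. Classify each $l\in U$ by its interval and by the box of $(l-i)\omega$. In one class, the differences $u$ from the smallest member satisfy $0\leq u\leq(N-1)/2$ and $\lag{u}\leq r/\Gamma$. Either all the rows $i+u$ or all the rows $i-u$ belong to the RP, and they are recurrences of column $i$. A class therefore has at most $n_i$ members, and
\[
\#U\leq2\lceil6\Gamma\rceil^dn_i\leq4\lceil6\Gamma\rceil^d(n_i-1).
\]
The mean rank is at most $4\lceil6\Gamma\rceil^d$ in each column, hence in the whole RP. Now apply \eqref{eq:up}.
\end{proof}

Next, we consider typical orbits of $f$. Throughout, we write
\[
L=m+\ln(1/\epsilon).
\]

\begin{theorem}
\label{th:main}
Let $f$ be a $C^2$ volume-preserving diffeomorphism of $\T^D$. For almost every $x$, and for all $\gamma>0$ and $Q\geq1$, there is $\epsilon_0>0$ with the following property. Whenever $\epsilon<\epsilon_0$, $m\geq1$ and
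\begin{equation}
\label{eq:length}
N\geq\epsilon^{-D}e^{mh+\gamma L},
\end{equation}
we have
\begin{equation}
\label{eq:main}
\kappa\ln\frac1\epsilon-\gamma L\ \leq\ \RTE_1-mh\ \leq\ D\ln\frac1\epsilon+\gamma L .
\end{equation}
The upper bound also holds for $\RTE$. So does the lower bound, provided that
\begin{equation}
\label{eq:Q}
\max_in_i\leq Q\bar n.
\end{equation}
\end{theorem}

Condition \eqref{eq:Q} can be read off the RP. It prevents a few crowded columns from supplying most of the gaps. The expression $D\ln(1/\epsilon)+mh$ has the form of the Grassberger-Procaccia scaling of correlation sums \cite{gp}, and Dong and Qiao \cite{dq} obtained such a formula for the measure of shrinking $d_m$-balls. A small measure does not force the return times to be spread out, as Theorem \ref{th:slater} shows. The next proposition, proved in Appendix \ref{app:lags}, shows that chaos does.

\begin{proposition}
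\label{pr:lags}
For almost every chaotic $x$ and all $\eta,\gamma>0$, the following holds for all sufficiently small $\epsilon$, all $m\geq1$ and all $N\geq\epsilon^{-\kappa}e^{mh}$. For every $S\subset\{1,\ldots,N\}$ with $\#S\leq\epsilon^{-\kappa}e^{mh-\gamma L}$, at most $\eta N$ indices $j\leq N$ satisfy
\[
d_m(x_j,x_{j+t})\leq2\epsilon\quad\text{for some }t\in S.
\]
\end{proposition}

The set $S$ may depend on the time series, which is what an empirical entropy requires. The second ingredient is a covering estimate, proved in Appendix \ref{app:cover}.

\begin{proposition}
\label{pr:cover}
For almost every $x$ and all $\eta,\gamma>0$, there are $\epsilon_1>0$ and $N_1$ such that, for $\epsilon<\epsilon_1$, $m\geq1$ and $N\geq N_1$, all but $\eta N$ of the points $x_1,\ldots,x_N$ lie in at most $\epsilon^{-D}e^{mh+\gamma L}$ disjoint sets of $d_m$-diameter at most $\epsilon$.
\end{proposition}

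\begin{proof}[Proof of Theorem \ref{th:main}]
Apply both propositions with $\gamma/2$ and a small $\eta\leq1/4$, and put
\[
\cN=\epsilon^{-D}e^{mh+\gamma L/2},\qquad s=\epsilon^{-\kappa}e^{mh-\gamma L/2}.
\]
For small $\epsilon$, \eqref{eq:length} gives $\cN\leq\eta N$. Call $i$ covered if $x_i$ lies in one of the sets of Proposition \ref{pr:cover}. A covered index has a first return unless it is the last visit to its set. So at least $N/2$ covered indices have one.

If $s<1$, which includes the case $h=0$, the lower bounds are trivial. Otherwise, by Proposition \ref{pr:lags}, any $s$ values account for a fraction at most $2\eta$ of the first returns. By \eqref{eq:low},
\[
\RTE_1\geq(1-2\eta)\ln s\geq\ln s-2\eta(D+h)L .
\]
For small $\eta$, this is the lower bound in \eqref{eq:main}.

For the upper bound, consider the visits to one set of $d_m$-diameter at most $\epsilon$. Each $t_i$ is at most the time until the next visit or, for the last visit, until $N$. These $t_i$ thus add up to at most $N$. It follows that the mean of $t_i$ over covered indices is at most $2\cN$. The whole torus splits into $\cN'=\lceil M^m/\epsilon\rceil^D$ such sets. If the uncovered indices supply a fraction $\vartheta\leq2\eta$ of the first returns, their mean is therefore at most $2\cN'/\vartheta$. Applying \eqref{eq:up} to each group,
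\begin{align*}
\RTE_1&\leq\ln2+1+(1-\vartheta)\ln(2\cN)+\vartheta\ln(2\cN'/\vartheta)\\
&\leq\ln\cN+2\eta\ln\cN'+3.
\end{align*}
Since $\ln\cN'\leq DL\ln(2M)$, the upper bound follows for small $\eta$ and $\epsilon$.

We turn to $\RTE$. The Cauchy-Schwarz inequality gives
\[
N\bar n\geq(1-\eta)^2N^2/\cN\geq N^2/(2\cN)\geq2N.
\]
The number of gaps, $W=N(\bar n-1)$, thus satisfies $W\geq N\bar n/2\geq N^2/(4\cN)$. Their times add up to at most $N^2$, so $\RTE\leq1+\ln(4\cN)$. Finally, at most $n_j$ gaps start in row $j$, and the two ends of a gap are within $2\epsilon$ in $d_m$. Under \eqref{eq:Q}, any $s$ values therefore account for at most $\eta NQ\bar n\leq2\eta QW$ gaps. For small $\eta$, \eqref{eq:low} gives the lower bound.
\end{proof}

\begin{corollary}
\label{co:main}
The following hold for almost every $x$.

(i) If $D=2$ and $\lambda_{\max}(x)>0$, then
\begin{equation}
\label{eq:2d}
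\RTE_1=2\ln(1/\epsilon)+m\lambda_{\max}+o(L)
\end{equation}
as $\epsilon\to0$, uniformly over $m$ and $N$ obeying \eqref{eq:length} with a fixed $\gamma>0$.

(ii) In any dimension, $\RTE_1/m\to h(x)$ if $\epsilon\to0$, $m/\ln(1/\epsilon)\to\infty$ and \eqref{eq:length} holds with a fixed $\gamma>0$.

(iii) Suppose that the ergodic component of $x$ has positive volume, and fix $m$. As $N\to\infty$ and then $\epsilon\to0$, all limit points of $\RTE/\ln(1/\epsilon)$ lie in $[\kappa,D]$. If $\kappa=D$, the hypothesis is automatic and the limit is $D$.
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:main}, because \eqref{eq:length} persists when $\gamma$ is decreased. For (iii), let $V$ be the volume of the component, and take a grid of half-open cubes with side between $\epsilon$ and $2\epsilon$. For large $N$, each cube is visited at most $2(2\epsilon)^DN/V$ times, by the ergodic theorem. An $\epsilon$-ball meets at most $3^D$ cubes, so $n_i\leq2(6\epsilon)^DN/V$. The Cauchy-Schwarz inequality gives $\bar n\geq N/\cN'\geq N(\epsilon/2M^m)^D$. Hence \eqref{eq:Q} holds with $Q$ independent of $\epsilon$. Almost every point with $\kappa=D$ lies in a component of positive volume \cite{pesin}.
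\end{proof}

The length \eqref{eq:length} is optimal up to the factor $e^{\gamma L}$ when $\kappa=D$. Indeed, both entropies are at most $\ln N$, so the lower bound in \eqref{eq:main} forces $N\geq\epsilon^{-D}e^{mh-\gamma L}$.

When some exponents vanish, both coefficients in \eqref{eq:main} can occur. The product of the cat map with the identity of $\T^2$ has $\kappa=2$ and $D=4$, and it attains the lower one by \eqref{eq:2d}. An ergodic automorphism $A$ of $\T^4$ with characteristic polynomial $z^4-z^3-z^2-z+1$ also has $\kappa=2$. Each map $y\mapsto A^ty-y$, $t\geq1$, preserves volume, so for $m=1$ every first return time has limiting frequency at most $(2\epsilon)^4$. By Fatou's lemma, $\liminf_N\RTE_1\geq4\ln(1/2\epsilon)$, which attains the upper one.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the entropy of the recurrence times separates quasiperiodic from chaotic motion in every dimension. On smooth tori, both $\RTE$ and $\RTE_1$ are bounded. On almost every chaotic orbit, $\RTE_1$ is at least $(2-o(1))\ln(1/\epsilon)$. The same holds for the $\RTE$ of long series in any chaotic component of positive volume. In the limit of small threshold, this answers the question of Sales \textit{et al.} \cite{sales} about higher-dimensional maps.

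The results also show what the correlation with $\lambda_{\max}$ measures. For an area-preserving map without embedding, $\RTE/\ln(1/\epsilon)$ tends to $0$ on smooth invariant circles and to $2$ on almost every chaotic orbit. To leading order it detects only whether $\lambda_{\max}$ is positive. The value of $\lambda_{\max}$ is the growth rate of $\RTE_1$ with the embedding dimension.

Several points remain open. The threshold $\epsilon_0$ in Theorem \ref{th:main} depends on the orbit and is not explicit. For the histogram of all gaps, the lower bound is proved only under \eqref{eq:Q}, which may fail when $m$ grows. Theorem \ref{th:torus} bounds the entropy of a trapped segment that follows a torus, but it does not locate the peaks of the finite-time RTE distribution. Their identification with the levels of the island hierarchy \cite{sales} is still a numerical observation.

\appendix

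\section{The spread of the recurrence times}
\label{app:lags}

Here we prove Proposition \ref{pr:lags}. The idea is that the remote future of an orbit fixes where it will be at a late time $t$, but leaves its present position very uncertain. A return at a prescribed time is then unlikely. This is a smooth counterpart of an argument of Wyner and Ziv \cite{wz} and Kontoyiannis \cite{kontoyiannis} for symbolic processes. The counting in Step 3 adapts an idea of Barreira, Pesin and Schmeling \cite{bps}, whose lower bound on dimension was extended to measures with zero exponents by Ben Ovadia and Rodriguez Hertz \cite{borh}.

It suffices to prove the claim for $\mu$-almost every $x$, where $\mu$ is a typical ergodic component of volume with $h>0$. Null sets are discarded without comment. Let $E^u\oplus E^c\oplus E^s$ be the splitting into positive, zero and negative exponents, and let $E^{cs}=E^c\oplus E^s$. Put $d_u=\dim E^u$ and $d_s=\dim E^s$, so that $\kappa=d_u+d_s$. Fix $\chi\in(0,1)$ such that all nonzero exponents exceed $4\chi$ in modulus, and put $\sigma_n=e^{-\chi n}$. Balls for $\|\cdot\|$ and $d_k$ are denoted by $B$ and $B_k$. We use the following known facts.

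\emph{Lyapunov norms} \cite{pesin,ly}. There are a measurable $\ell\geq1$ with $\ell(f^{\pm1}y)\leq e\ell(y)$ and norms with
\[
\|v\|\leq|v|_y=\max(|v^u|_y,|v^c|_y,|v^s|_y)\leq\ell(y)\|v\|.
\]
In these norms $Df$ stretches $E^u$ by at least $e^{3\chi}$ and $E^{cs}$ by at most $e^{\chi}$. The same holds for $f^{-1}$, with $u$ and $s$ exchanged.

\emph{Stable and unstable partitions} \cite{ls,ly}. There is a measurable partition $\xi^s$ such that $f\xi^s$ refines $\xi^s$ and $H(f\xi^s\,|\,\xi^s)=h$. The atom $\xi^s(y)$ lies in a compact embedded $C^1$ disk of the stable manifold, tangent to $E^s(y)$ at $y$, whose $k$th image has diameter $O(e^{-2\chi k})$. Since $\mu$ satisfies Pesin's formula for $f$ and $f^{-1}$, the conditional measures $\mu^s_y$ are absolutely continuous on these disks. The same holds for $f^{-1}$, with $\xi^u$ and $\mu^u_y$.

\emph{Local entropy} \cite{bk,dw,varandas}. Let $T_k(y,r)$ be the first return time of $y$ to $B_k(y,r)$. For almost every $y$, both $\liminf_k-k^{-1}\ln\mu(B_k(y,r))$ and $\liminf_kk^{-1}\ln T_k(y,r)$ tend to $h$ as $r\to0$.

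\emph{Ma\~n\'e's lemma} \cite{mane}. If $0<\rho<1$ and $\ln\rho$ is integrable, there is a countable partition $\cP$ of finite entropy with $\diam\cP(y)\leq\rho(y)$ almost everywhere.

\medskip
\emph{Step 1: a partition and a set of uniformity.}
Fix $\eta\in(0,1)$ and $\delta>0$. Below, $C$ denotes constants independent of $n$, $m$, $N$ and $S$, and ``$n$ large'' is always uniform in $m$, $N$ and $S$.

Choose $\ell_0$ so that $\Lambda=\{\ell\leq\ell_0\}$ has measure greater than $1-\eta$. There is $\alpha>0$, depending only on $\ell_0$ and $D$, such that for $w\in\Lambda$ the cone $\{|v^{cs}|_w\leq|v^u|_w\}$ contains all vectors within angle $3\alpha$ of $E^u(w)$, and likewise for $E^s(w)$.

For small $r>0$ and large $C$, there is a compact $G_0\subset\Lambda$ with $\mu(G_0)>1-\eta$, on which $E^u$ and $E^s$ are continuous, such that the following hold for all $y\in G_0$ and $k\geq1$:
\begin{itemize}
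\item[(a)] Chords from $y$ to $\xi^u(y)\cap B(y,2r)$ are within angle $\alpha$ of $E^u(y)$, and $\mu^u_y(B(y,a))\leq Ca^{d_u}$ for all $a>0$. The same holds with $s$ in place of $u$.
\item[(b)] $\diam f^k(\xi^s(y))\leq Ce^{-2\chi k}$.
\item[(c)] $\mu(B_k(y,3r))\leq Ce^{-k(h-\delta)}$ and $T_k(y,r)\geq e^{kh/2}/C$.
\item[(d)] $\mu^s_y\big((f^k\xi^s)(y)\big)\leq Ce^{-k(h-\delta)}$.
\end{itemize}
Indeed, each property holds almost everywhere for all small $r$, with $C$ depending on the point, and continuity comes from Lusin's theorem. For (a) we use Lebesgue's differentiation theorem on the disks. For (d), minus the logarithm of the left side is a Birkhoff sum under $f^{-1}$ of the function $-\ln\mu^s_y((f\xi^s)(y))$, whose mean is $h$.

Take $c\in(0,r)$ with $Mc<1/4$ and $eMc\leq e^{2\chi}-e^{\chi}$. For $y\in\Lambda$, let $R(y)$ be the sum of its forward and backward return times to $\Lambda$, which is integrable by Kac's lemma. Apply Ma\~n\'e's lemma with $\rho=c\ell_0^{-1}(eM)^{-R}$ on $\Lambda$ and $\rho=c$ elsewhere.

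We refine the resulting $\cP$ so that $\xi^s\vee\cP$ refines $f\xi^s$. To do so, following Rokhlin, number the atoms of $f\xi^s$ inside each atom of $\xi^s$ by decreasing conditional measure. The number $J$ of an atom is at most the inverse of its conditional measure, so $\mathbb{E}\ln J\leq h$ and $H(J)\leq2h+\ln(\pi^2/6)$. We join $\cP$ with the partition given by $J$, which keeps the entropy finite.

The \emph{word} of $y$ on a time interval is the list of the atoms $\cP(f^ky)$, for $k$ in that interval. By the Shannon-McMillan-Breiman theorem we can shrink $G_0$, keeping $\mu(G_0)>1-\eta$, so that
\begin{itemize}
\item[(e)] the points of $G_0$ have at most $Ce^{k(h+\delta)}$ different words on $[0,k]$, and likewise on $[-k,0]$, for all $k\geq0$.
\end{itemize}

\emph{Step 2: points with the same word.}
Let $w\in\Lambda$ and $w'$ have the same word on $[0,n]$. We claim that
\begin{equation}
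\label{eq:cone}
\angle\big(w'-w,E^u(w)\big)\leq3\alpha\ \Longrightarrow\ \|w'-w\|\leq\sigma_n^2 .
\end{equation}
Let $v_k=f^kw'-f^kw$ for $0\leq k\leq n$, and let $k'\leq k$ be the last time at which $f^{k'}w\in\Lambda$. Then
\[
\|v_k\|\leq M^{k-k'}\rho(f^{k'}w)\leq c\ell_0^{-1}e^{-(k-k')}\leq c/\ell(f^kw).
\]
In the Lyapunov norms along the orbit of $w$, this gives $|v_k|\leq c$ and, for $k<n$,
\[
|v_{k+1}-Df\,v_k|\leq e\ell(f^kw)M\|v_k\|^2\leq(e^{2\chi}-e^{\chi})|v_k|.
\]
If $|v_k^{cs}|\leq|v_k^u|$, it follows that $|v^{cs}_{k+1}|\leq e^{2\chi}|v_k|\leq|v^u_{k+1}|$, because $e^{3\chi}+e^{\chi}\geq2e^{2\chi}$. Under the hypothesis of \eqref{eq:cone}, induction gives $e^{2\chi n}\|v_0\|\leq|v_n|\leq1$, as claimed.

\medskip
\emph{Step 3: few words occur near a given point.}
For $y\in G_0$, let $Z_n^+(y)$ and $Z_n^-(y)$ be the numbers of words on $[0,n]$ and on $[-n,0]$ of the points of $G_0\cap B(y,5\sigma_n)$. Let $Z_m^0(y)$ be the number of words on $[0,m-1]$ of the points of $G_0\cap B_m(y,r)$.

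Fix a word on $[0,n]$, and let $Y$ be the set of $y\in G_0$ for which it is counted in $Z_n^+(y)$. Take $y,y'\in Y$ in one atom of $\xi^u$, and points $w,w'\in G_0$ with this word within $5\sigma_n$ of $y,y'$. For $n$ large, $\|y'-y\|\leq2r$ and $E^u(y)$ is within angle $\alpha$ of $E^u(w)$. Suppose that $\|y'-y\|>C_1\sigma_n$, where $C_1\geq11$ is large in terms of $\alpha$ and $D$. Then $\|w'-w\|>\sigma_n$, and $w'-w$ is within angle $\alpha$ of $y'-y$. By (a), it is within $3\alpha$ of $E^u(w)$, which contradicts \eqref{eq:cone}.

So $Y$ meets each atom of $\xi^u$ in a set of diameter at most $C_1\sigma_n$, and (a) gives $\mu(Y)\leq C\sigma_n^{d_u}$. Summing over the words in (e),
\[
\int_{G_0}Z_n^+\,d\mu\leq Ce^{n(h+\delta)}\sigma_n^{d_u}.
\]
After enlarging $C$, this holds for all $n$. Time reversal gives the same bound for $Z_n^-$, with $d_s$. The set of $y\in G_0$ for which a given word is counted in $Z^0_m(y)$ has $d_m$-diameter at most $3r$. Hence (c) and (e) give $\int_{G_0}Z_m^0\,d\mu\leq Ce^{2\delta m}$.

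By Markov's inequality and the Borel-Cantelli lemma, there is $G\subset G_0$ with $\mu(G)>1-\eta$ on which, for all $n$ and $m$,
\begin{equation}
\label{eq:count}
\begin{gathered}
Z_n^+\leq Ce^{n(h+2\delta)}\sigma_n^{d_u},\qquad
Z_n^-\leq Ce^{n(h+2\delta)}\sigma_n^{d_s},\\
Z_m^0\leq Ce^{3\delta m}.
\end{gathered}
\end{equation}

\emph{Step 4: prescribed returns are unlikely.}
Put $b=m+2n$. Call $y$ \emph{good} if $y$, $f^{m-1}y$ and $z=f^{m-1+n}y$ all lie in $G$. Suppose that $y$ is good, $t\geq1$ and
\begin{equation}
\label{eq:return}
d_m(y,f^ty)\leq2\sigma_n .
\end{equation}
Let $k=m+\lfloor\chi n/(2\ln M)\rfloor$. For $n$ large, $d_k(y,f^ty)\leq2\sigma_n^{1/2}\leq r$, and (c) gives $t\geq e^{kh/2}/C\geq b$.

Given a finite set $S$ of positive integers, let $A$ be the set of the points $z$ that come from a good $y$ satisfying \eqref{eq:return} for some $t\in S$. Take $z,z'\in A$ in one atom of $\xi^s$, coming from $y,y'$ with the same $t$. Since $t\geq b$, the points $f^ty$ and $f^ty'$ are more than $n$ steps ahead of $z$ and $z'$. By (b), $d_m(f^ty,f^ty')\leq C\sigma_n^2\leq\sigma_n$ for $n$ large. Hence $d_m(y,y')\leq5\sigma_n\leq r$.

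Keep $y$ fixed. The word of $y'$ on $[-n,m-1+n]$ then takes at most
\[
Z_n^-(y)\,Z_m^0(y)\,Z_n^+(f^{m-1}y)
\]
values. It is the word of $z'$ on $[-(b-1),0]$. Since $\xi^s\vee\cP$ refines $f\xi^s$, this word and $\xi^s(z')$ determine $(f^b\xi^s)(z')$. By (d), that atom has conditional measure at most $Ce^{-b(h-\delta)}$.

Let $\hat A=\{\mu(A\,|\,f^b\xi^s)>0\}$. It contains almost all of $A$ and consists of atoms of $f^b\xi^s$ that meet $A$. Using \eqref{eq:count} and summing over $t\in S$, we obtain, almost everywhere,
\begin{equation}
\label{eq:cond}
\mu(\hat A\,|\,\xi^s)\leq C\,\#S\;\sigma_n^{\kappa}e^{-mh+4\delta b}.
\end{equation}

\emph{Step 5: all sets $S$ at once.}
Let $N_0=\sigma_n^{-\kappa}e^{mh}$. Since $\kappa$ and $h$ are positive, $c_1b\leq\ln N_0\leq c_2b$ for some constants $c_1,c_2>0$. Suppose that $N\geq N_0$ and $\#S\leq s_0=N_0e^{-5\delta b}$. For $n$ large, $N\geq b$ and the right side of \eqref{eq:cond} is at most $\eta/8$.

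Let $x$ have law $\mu$, and let $\mathcal{F}_k$ be the $\sigma$-algebra generated by $\xi^s(f^kx)$, which decreases with $k$. The variable $X_k=1_{\hat A}(f^kx)$ is $\mathcal{F}_{k-b}$-measurable, and $\mathbb{E}(e^{X_k}\,|\,\mathcal{F}_k)\leq e^{\eta/4}$. Split
\[
\Sigma=\sum_{j=1}^NX_{j+m-1+n}
\]
into $b$ sums according to the index modulo $b$. Each has at most $2N/b$ terms. Removing the terms one at a time by conditioning, earliest first, shows that the exponential of each sum has mean at most $e^{\eta N/2b}$. H\"older's inequality gives $\mathbb{E}e^{\Sigma/b}\leq e^{\eta N/2b}$, and so
\[
\mu(\Sigma>\eta N)\leq e^{-\eta N/2b}.
\]
There are at most $(N+1)^{s_0}$ sets $S\subset\{1,\ldots,N\}$ with $\#S\leq s_0$. Since $N^{-1}\ln(N+1)$ decreases,
\[
s_0\ln(N+1)\leq Ne^{-5\delta b}\ln(N_0+1)\leq\eta N/4b
\]
for $n$ large. The probability that $\Sigma>\eta N$ for some such $S$ is thus at most $e^{-\eta N/4b}$. This is summable over all $n$, $m$ and $N\geq N_0\geq e^{c_1b}$. By the Borel-Cantelli lemma, for almost every $x$ and $n$ large, $\Sigma\leq\eta N$ for all these $m$, $N$ and $S$.

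By the ergodic theorem, for large $N$ at most $3\eta(N+b)\leq6\eta N$ of the points $x_1,\ldots,x_N$ fail to be good. So at most $7\eta N$ of them satisfy \eqref{eq:return} for some $t\in S$.

Finally, take $\delta=\gamma\chi/20$ and, given $\epsilon$, choose $n$ with $\sigma_{n+1}<\epsilon\leq\sigma_n$. Then $b\leq2L/\chi$, so $5\delta b\leq\gamma L/2$. Hence $\epsilon^{-\kappa}e^{mh}\geq N_0$ and, for small $\epsilon$,
\[
\epsilon^{-\kappa}e^{mh-\gamma L}\leq e^{\kappa-\gamma L}N_0\leq s_0 .
\]
Replacing $\eta$ by $\eta/7$, and letting $\eta$ and $\gamma$ tend to zero along sequences, proves Proposition \ref{pr:lags}. \qed

\section{Covering the embedded orbit}
\label{app:cover}

Here we prove Proposition \ref{pr:cover}, using the counting behind Ruelle's inequality \cite{ruelle}. Let $\mu$ be an ergodic component. For a matrix $A$, let $\psi(A)$ be the product of its singular values that exceed $1$. There is a constant $c_D$ with the following property. For each $l$ and every sufficiently fine cubic grid, the image $f^l(F)$ of a cube $F$ meets
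\[
\nu(F)\leq c_D\,\psi(Df^l(y))
\]
cubes, for any $y\in F$. This is because $f^l(F)$ lies within one side length of the image of $F$ under the linearization at $y$.

By Oseledets' theorem and bounded convergence, $g_l=l^{-1}\ln(c_D\psi(Df^l))$ tends to $h$ in $L^1(\mu)$. The Birkhoff limit of $g_l$ under $f^l$ is a conditional expectation of $g_l$, so it also tends to $h$ in $L^1(\mu)$. We can therefore fix $l$, $C$ and a set $G'$ with $\mu(G')>1-\eta$ such that
\[
\sum_{k=0}^{p-1}l\,g_l(f^{kl}y)\leq C+pl(h+\gamma/2)
\]
for all $y\in G'$ and $p\geq0$.

Take the grid of side $1/\lceil M^l/\epsilon\rceil$, and let $p=\lfloor(m-1)/l\rfloor$. The itinerary of a point is the list of the cubes $F_0,\ldots,F_p$ that it visits at times $0,l,\ldots,pl$. Points with the same itinerary are within $\epsilon$ in $d_m$. Give each itinerary the weight $\prod_{k<p}\nu(F_k)^{-1}$. The weights add up to at most the number of cubes, and each itinerary of a point of $G'$ has weight at least $e^{-C-m(h+\gamma/2)}$. The number of these itineraries is thus at most
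\[
\lceil M^l/\epsilon\rceil^De^{C+m(h+\gamma/2)}\leq\epsilon^{-D}e^{mh+\gamma L}
\]
for small $\epsilon$, uniformly in $m$. For almost every $x$ and all large $N$, all but $\eta N$ of $x_1,\ldots,x_N$ lie in $G'$, by the ergodic theorem. \qed

\end{document}
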